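# Level Statistics in Billiards of Arbitrary Shape with Surface Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-universal level statistics in ballistic billiards with diffusive walls have so far been calculated for the circle. We obtain them for every smooth billiard in two or three dimensions, in terms of a Fredholm determinant on the boundary. The level number variance always saturates, and the level correlation function always retains undamped oscillations. One constant controls both effects, and we prove a sharp isoperimetric inequality for it: among all smooth billiards of given area, including non-convex and multiply connected ones, the disk alone has the most rigid spectrum. In three dimensions the same holds for the ball. For planar billiards we also derive the number variance and the spike of the form factor at the Heisenberg time from a microscopic network model, without the σ-model. In convex polygons both effects are destroyed, with an explicit exponent set by the corner angles.

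## I. INTRODUCTION

The energy levels of a chaotic cavity follow random matrix theory (RMT) as long as their separation is small compared with the inverse time of flight. At larger separations the statistics depend on the classical motion. Periodic orbit theory predicts that the level number variance saturates [1]. The ballistic σ-model [2–4] expresses the level correlation function through the spectral determinant of the Liouville operator, but this determinant is rarely known.

An exception is the disk with a diffusively scattering boundary, solved by Blanter, Mirlin and Muzykantskii [5,6] and by Tripathi and Khmelnitskii [7]. According to Ref. [6], at high frequencies the number variance and the correlation function behave as

$$\pi^2\Sigma_2\to1+\gamma+\ln\frac{16g_b}{\pi^2},\qquad R_2\to\frac{\pi^4}{128g_b^2}\cos\frac{2\pi\omega}{\Delta}.\tag{1}$$

Here $g_b=p_FR/2$, $R$ is the radius, $\Delta$ is the mean level spacing, and $\gamma$ is Euler's constant. Spectra in very different magnetic fields were also found to remain correlated. The authors suggested that such features are generic.

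Their solution uses rotational symmetry, and we know of no later solution for another shape. It also rests on a saddle-point treatment of the σ-model. A microscopic setting for the problem is provided by quantum graphs with random vertex scattering [8,9]. For such graphs Maltsev and Osman [10] recently proved that smooth mesoscopic statistics have the RMT variance. The constants in Eq. (1), however, involve times as long as the Heisenberg time, which that result does not reach.

In this article we extend Eq. (1) to all smooth shapes, and show that its values are the smallest saturation level and the largest oscillation amplitude possible at given area. We also prove the general formulas in a quantum model, and show that they fail when the boundary has corners.

Section II reduces the spectral determinant to a determinant on the boundary. Section III derives the level statistics, and Section IV the isoperimetric inequality. The microscopic model is treated in Section V and corners in Section VI. Section VII summarizes the results, and the Appendix contains the estimates needed in Section V.

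## II. BILLIARD WITH DIFFUSIVE WALLS: BOUNDARY DETERMINANT

### A. General considerations

We consider a bounded connected billiard in $d=2$ or $3$ dimensions. Until Section VI its boundary $\Gamma$ is smooth, but it need not be convex or connected. Let $V$ be the area (volume) and $L$ the perimeter (surface area). We set $\hbar=1$ and, as in Ref. [6], assume that time-reversal symmetry is broken in the quantum problem only.

A particle leaves the wall at $x$ according to the cosine law and next hits it at $y$ with probability density

$$K(x,y)=\frac{\cos\theta_x\cos\theta_y}{c_d|x-y|^{d-1}},\qquad c_2=2,\quad c_3=\pi .\tag{2}$$

The angles are measured from the inward normals, and $K=0$ if $y$ is not visible from $x$. Smoothness gives $\cos\theta_x=O(|x-y|)$. Hence $K$ is bounded, and $K=O(|x-y|)$ for $d=2$. It is a symmetric Hilbert–Schmidt operator on $L^2(\Gamma)$ with eigenvalues $\mu_j\in[-1,1]$.

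We use two facts about this random walk, proved in Ref. [11] for a class of domains that includes smooth ones and polygons. First, it converges to the uniform distribution from any initial one, so the eigenvalue $\mu_0=1$ is simple. Second, the mean of the flight time $t(x,y)=|x-y|/v_F$ is $\tau=\pi V/Lv_F$ for $d=2$ and $\tau=4V/Lv_F$ for $d=3$. The number of channels on the boundary is therefore

$$N\equiv\frac{2\pi}{\Delta\tau}=\frac{p_FL}{\pi}\quad(d=2),\qquad N=\frac{p_F^2L}{4\pi}\quad(d=3).\tag{3}$$

With $s=\omega/\Delta$, the σ-model gives [12,13]

$$R_2(\omega)=\delta(s)+\frac{\Delta^2}{2\pi^2}\,{\rm Re}\,S(\omega)+\frac{P(\omega)}{2\pi^2}\cos2\pi s,\tag{4}$$

$$S(\omega)=\int_0^\infty dt\;t\,e^{i\omega t}\,{\rm Tr}\,e^{-{\cal L}t},\qquad \partial_\omega^2\ln P=-2\,{\rm Re}\,S .$$

Here ${\cal L}$ is the Liouville operator, $P$ is even, and $P\simeq s^{-2}$ as $\omega\to0$. Equation (4) is derived for $\omega\gg\Delta$. For $\omega\tau\ll1$ it reduces to the low-frequency result of Ref. [14], so it can be used at all frequencies. We take it as the input, as in Ref. [6], everywhere except in Section V. The limit $N\to\infty$ is always taken before $\omega\tau\to\infty$.

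### B. Spectral determinant of the Liouville operator

A point of the energy shell is specified by a chord $x_1\to x_2$ and the time elapsed on it. To return to this point after $n$ collisions, the particle must go around a loop $x_1,\dots,x_n$ of duration $T=\sum_it(x_i,x_{i+1})$, where $x_{n+1}=x_1$. Integration along the initial chord gives a factor $t(x_1,x_2)$, which by cyclic symmetry can be replaced by $T/n$. Thus

$$S(\omega)=\sum_{n\ge2}\frac1n\int_{\Gamma^n}T^2e^{i\omega T}\prod_{i=1}^nK(x_i,x_{i+1})\,dx_i .\tag{5}$$

Introducing the kernel $K_\omega=Ke^{i\omega t}$, we obtain

$$S=\partial_\omega^2\ln Z,\qquad Z(\omega)={\det}_2(1-K_\omega).\tag{6}$$

The regularized determinant ${\det}_2(1-A)=\prod_j(1-a_j)e^{a_j}$ is continuous in the Hilbert–Schmidt norm $\|A\|_2$ and bounded by $\exp(\|A\|_2^2/2)$ [15]. Therefore $Z$ is entire and bounded in horizontal strips. We need three further properties.

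*Zero mode.* Perturbation theory gives $\mu_0(\omega)=1+i\omega\tau+O(\omega^2)$. Hence $Z(0)=0$ and

$$Z'(0)=-i\tau{\cal D},\qquad {\cal D}=e\prod_{j\ge1}(1-\mu_j)e^{\mu_j}>0 .\tag{7}$$

The constant ${\cal D}$ depends only on the shape.

*High frequencies.* We apply the Riemann–Lebesgue lemma in the following form. If $a$ is integrable, and the gradient of $\phi$ is nonzero at almost every point where $a\ne0$, then $\int a\,e^{i\omega\phi}\to0$. This holds because the distribution of $\phi$ with weight $|a|$ has a density.

In ${\rm Tr}\,K_\omega^2$ the phase is $2t(x_1,x_2)$. It is stationary in $x_2$ only if the chord is normal to the wall, which happens on a null set. In ${\rm Tr}(K_\omega^\dagger K_\omega)^2$ the phase depends on $x_2$ through $t(x_1,x_2)-t(x_3,x_2)$. It is stationary only if the two chords leave $x_2$ in the same direction, that is, if $x_1=x_3$.

Both traces therefore vanish as ${\rm Re}\,\omega\to\infty$ at fixed ${\rm Im}\,\omega$. The second one bounds the fourth power of the operator norm $\|K_\omega\|$. For $\|K_\omega\|\le1/2$ the series for $\ln Z$ gives

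$$\left|\ln Z+\tfrac12{\rm Tr}\,K_\omega^2\right|\le\|K_\omega\|\,\|K_\omega\|_2^2 .\tag{8}$$

Convergence of bounded analytic functions extends to their derivatives, so

$$Z(\omega)\to1,\qquad S(\omega)\to0\qquad(\omega\to\infty).\tag{9}$$

*No other real zeros.* Suppose that $K_\omega\varphi=\varphi$ for a real $\omega\ne0$. Then $|\varphi|$ maximizes the quadratic form of $K$, so it is constant, and $\varphi(x)=e^{i\omega t}\varphi(y)$ for almost all chords. Exchanging $x$ and $y$ gives $e^{2i\omega t}=1$. This is impossible, since $t$ has a density.

## III. SPECTRAL STATISTICS

### A. Level correlation function

Equations (3), (6) and (7) give $P=(2\pi{\cal D}/N|Z|)^2$. For $\omega\neq0$ we thus have

$$R_2(\omega)=\frac{\Delta^2}{2\pi^2}\,\partial_\omega^2\ln|Z(\omega)|+\frac{2{\cal D}^2}{N^2|Z(\omega)|^2}\cos2\pi s .\tag{10}$$

By Eq. (9), at high frequencies

$$R_2(\omega)\to\frac{2{\cal D}^2}{N^2}\cos\frac{2\pi\omega}{\Delta}.\tag{11}$$

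The oscillations are undamped in every smooth billiard. They produce a δ-spike of weight $2\pi{\cal D}^2/N^2$ in the form factor $\int d\omega\,e^{i\omega t}R_2$, located at the Heisenberg time $t_H=2\pi/\Delta$.

### B. Level number variance

The function $f(\omega)=\ln|Z(\omega)/\omega Z'(0)|$ is smooth and even, with $f(0)=0$. In terms of it,

$$R_2-R_2^{\rm RMT}=\frac{\Delta^2}{2\pi^2}\left[f''+\frac{e^{-2f}-1}{\omega^2}\cos\frac{2\pi\omega}{\Delta}\right].$$

We insert this into $\Sigma_2(E)=\Delta^{-2}\int_{-E}^E(E-|\omega|)R_2\,d\omega$. The first term gives $f(E)/\pi^2$, and the second vanishes as $\Delta\to0$. Adding the RMT value $\pi^{-2}[1+\gamma+\ln(2\pi E/\Delta)]$, we find

$$\pi^2\Sigma_2(E)=1+\gamma+\ln\frac{N|Z(E)|}{\cal D}+o(1).\tag{12}$$

The variance therefore saturates at

$$\pi^2\Sigma_2^{(0)}=1+\gamma+\ln(N/{\cal D}).\tag{13}$$

For the disk the eigenfunctions of $K$ are $e^{il\theta}$, with $\mu_l=-1/(4l^2-1)$. The eigenvalues with $l\ne0$ sum to $-1$, and Wallis's product gives ${\cal D}=\pi^2/4$. Since $N=4g_b$, Eqs. (11) and (13) reproduce Eq. (1).

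### C. Parametric correlations

Let $d=2$, and compare spectra in magnetic fields differing by $B$. The smooth part $R_\Phi^{AS}$ of their correlation function is the first term of Eq. (10), with $K_\omega$ multiplied by $\exp(ieB\,x\times y/2c)$ [6]. This factor cancels in ${\rm Tr}\,K_\omega^2$.

In ${\rm Tr}(K_\omega^\dagger K_\omega)^2$ the magnetic phase is stationary in $x_2$ only if $x_3-x_1$ is parallel to the wall at $x_2$. Assume that every straight line meets $\Gamma$ in a set of zero length. Then these configurations form a null set, and $\|K_\omega\|\to0$ at large flux. Equation (8) gives $\ln Z\to-\frac12{\rm Tr}\,K_\omega^2$ for all complex $\omega$. Differentiating twice,

$$R_\Phi^{AS}\to\frac{\Delta^2}{4\pi^2v_F^2}\iint dx\,dy\;\cos^2\theta_x\cos^2\theta_y\,\cos\frac{2\omega|x-y|}{v_F},\tag{14}$$

where the integral runs over mutually visible points. At $\omega=0$ the limit is strictly positive, so the persistence of correlations at large flux is not special to the circle. For the circle this value is $3/8g_b^2$, in agreement with Ref. [6].

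## IV. THE MOST RIGID BILLIARD

According to Eqs. (11) and (13), the spectrum is the more rigid the smaller $N/{\cal D}$ is. We now prove that every smooth planar billiard satisfies

$$\boxed{\ \frac{L}{\cal D}\ge\frac{4L_c}{\pi^2}\ }\tag{15}$$

where $L_c$ is the perimeter of its convex hull, and that equality holds only for the disk. The proof represents ${\cal D}$ by the volume of a simplex, and bounds this volume through the radius of the circumscribed sphere.

### A. Division of the boundary into cells

We divide $\Gamma$ into $M$ arcs (cells) of lengths $\ell_a$, with indicator functions ${\bf 1}_a$. Let $\Pi$ project onto the functions that are constant on each cell. The operator $\Pi K_\omega\Pi$ has the matrix

$$k_{ab}(\omega)=\frac1{\ell_a}\int_adx\int_bdy\,K_\omega(x,y).\tag{16}$$

Let $Z_M(\omega)=\det[1-k(\omega)]$, and let ${\cal D}_M$ be the product of the nonzero eigenvalues of $1-k(0)$.

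As $\max\ell_a\to0$, we have $\Pi K_\omega\Pi\to K_\omega$ in the Hilbert–Schmidt norm. Also ${\rm Tr}\,k\to0$, because $K=O(|x-y|)$. Hence $Z_M={\det}_2(1-k)\,e^{-{\rm Tr}\,k}$ tends to $Z$. The same argument applies on the complement of the constant function, where the trace tends to $-1$. Thus

$$Z_M(\omega)\to Z(\omega),\qquad{\cal D}_M\to{\cal D}.\tag{17}$$

The matrix $\langle{\bf 1}_a,(1-K){\bf 1}_b\rangle$ is symmetric with zero row sums. All its principal minors of order $M-1$ therefore have a common value $G$. Since ${\cal D}_M$ is the sum of the corresponding minors of $1-k(0)$,

$${\cal D}_M=GL\Big/\prod_a\ell_a .\tag{18}$$

### B. Volume of the simplex

Consider the cellwise constant functions modulo constants, with the norm $|\varphi|^2=\langle\varphi,(1-K)\varphi\rangle$. This is a Euclidean space of dimension $M-1$. The points

$$y_a={\bf 1}_1+\dots+{\bf 1}_a,\qquad y_M=y_0=0,$$

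are the vertices of a simplex, and $\sqrt G=|\det(y_1,\dots,y_{M-1})|$. Let $o$ be the center and $r=|o|$ the radius of its circumscribed sphere.

We apply the inversion $y_a^*=y_a/|y_a|^2$ for $1\le a<M$. The inverted points lie in the hyperplane $2o\cdot y^*=1$, at distance $1/2r$ from the origin. Subtracting consecutive columns and using Hadamard's inequality within this hyperplane, we get

$$|\det(y_1^*,\dots,y_{M-1}^*)|\le\frac1{2r}\prod_{a=2}^{M-1}|y_a^*-y_{a-1}^*|=\frac1{2r}\prod_{a=2}^{M-1}\frac{|{\bf 1}_a|}{|y_a||y_{a-1}|}.$$

We multiply by $\prod_{a=1}^{M-1}|y_a|^2$ and note that $|y_1|=|{\bf 1}_1|$ and $|y_{M-1}|=|{\bf 1}_M|$. The result is

$$2r\sqrt G\le\prod_{a=1}^M|{\bf 1}_a| .\tag{19}$$

This step was suggested by the exact factorization of the distance determinant of a polygon inscribed in a circle [16]. Since $|{\bf 1}_a|^2\le\ell_a$, Eqs. (18) and (19) give $L/{\cal D}_M\ge4r^2$.

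The radius is bounded below by mean distances, a relation familiar from distance geometry [17]. For any probabilities $w_a$,

$$\sum_{a,b}w_aw_b|y_a-y_b|^2=2r^2-2\Big|\sum_aw_ay_a-o\Big|^2\le2r^2 .$$

We number the cells so that the first ones run consecutively along the outer boundary $\Gamma_0$, starting from a base point. The corresponding vertices are labeled by points of $\Gamma_0$. The squared distance between two of them is the flux

$$F(I)=\int_Idx\int_{\Gamma\setminus I}dy\,K(x,y)$$

out of the arc $I$ that joins the two points and avoids the base point. This flux is continuous in the endpoints. Refining the cells, we obtain

$$L/{\cal D}\ge2\,\overline{F(I)} ,\tag{20}$$

where the bar denotes the average over two independent endpoints with any common distribution on $\Gamma_0$.

### C. Flux out of an arc

Label unoriented straight lines by their offset $p$ and direction $\phi$. In terms of the endpoints of a chord, $dp\,d\phi=2K\,dx\,dy$, and the lines crossing a segment have measure equal to twice its length [18]. Thus $2F(I)$ is the integral, over all lines, of the number of chords with exactly one end in $I$.

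A generic line that separates the endpoints of $I$ meets $I$ an odd number of times. Its intersections with $\Gamma$ are joined in pairs by chords, so at least one of these chords has exactly one end in $I$. Hence $F(I)$ is at least the distance between the endpoints. This argument requires neither convexity nor the absence of holes.

It remains to choose the distribution in Eq. (20). Let $\rho(\phi)$ be the support function of the convex hull, whose mean is $L_c/2\pi$, and let ${\bf n}_\phi=(\cos\phi,\sin\phi)$. For almost every $\phi$, the extreme point of the billiard in the direction ${\bf n}_\phi$ is

$$x(\phi)=\rho\,{\bf n}_\phi+\rho'\,{\bf n}_\phi^\perp\in\Gamma_0 .$$

We take two independent uniform directions and write them as $\phi\pm u$ with $0<u<\pi$. With $\rho_\pm=\rho(\phi\pm u)$, projection onto ${\bf n}_\phi^\perp$ gives

$$|x(\phi+u)-x(\phi-u)|\ge(\rho_++\rho_-)\sin u+(\rho_+'-\rho_-')\cos u .\tag{21}$$

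The right-hand side averages to $(L_c/\pi)\sin u$ over $\phi$, and then to $2L_c/\pi^2$ over $u$. (Such averaging is a standard device in extremal problems for inscribed polygons; see Ref. [19] for related inequalities in specular billiards.) Substituting in Eq. (20) proves Eq. (15).

Suppose now that Eq. (15) is an equality. Then so is Eq. (21), almost everywhere, and the component along ${\bf n}_\phi$ vanishes:

$$(\rho_+-\rho_-)\cos u=(\rho_+'+\rho_-')\sin u .$$

A Fourier harmonic $e^{im\phi}$ can then occur in $\rho$ only if $\sin mu\cos u=m\cos mu\sin u$ for all $u$. This means $m=0,\pm1$, so the hull is a disk and $\Gamma_0$ is its boundary circle.

If there were holes, ergodicity would give $F(\Gamma_0)>0$. For arcs that nearly exhaust $\Gamma_0$, the flux would then exceed the distance between the endpoints, and the inequality would be strict. Hence the billiard is a disk, for which equality does hold.

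Finally, $L_c\ge2\pi R$ if $\pi R^2=V$, so that $N/{\cal D}\ge16g_b/\pi^2$. *Every smooth planar billiard other than the disk has a larger saturation value and a smaller oscillation amplitude than those given by Eq. (1) for the disk of the same area.*

### D. Three dimensions

For $\mu<1$ we have $(1-\mu)e^\mu\le1$, with equality only at $\mu=0$. Equation (7) therefore gives ${\cal D}\le e$, with equality only if $K=1/L$ almost everywhere.

For a ball $\cos\theta_x=\cos\theta_y=|x-y|/2R$, and $K$ is indeed constant. Conversely, if $K=1/L$, the limit $y\to x$ in Eq. (2) shows that all normal curvatures have modulus $(4\pi/L)^{1/2}$. Each component of $\Gamma$ is then a sphere of area $L$, so there is only one. With the usual isoperimetric inequality we obtain

$$N/{\cal D}\ge(p_FR)^2/e,\qquad\tfrac43\pi R^3=V,\tag{22}$$

with equality only for the ball.

## V. MICROSCOPIC MODEL

We now derive Eq. (12) and the amplitude in Eq. (11) for planar billiards without using Eq. (4).

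### A. Network of scattering cells

We fix a division of $\Gamma$ into cells and treat each cell as a vertex of a quantum graph. The number of directed bonds from $a$ to $b$ is the number of channels connecting the cells,

$$n_{ab}=n_{ba}=p_F\ell_ak_{ab}(0)/\pi+O(1),$$

with $n_{ab}=0$ if $k_{ab}(0)=0$. The vertex degrees are $n_a=\sum_bn_{ab}$, and the total number of bonds is $N$ up to $O(1)$.

The flight times $t_j>0$ of the bonds are bounded and rationally independent. As $N\to\infty$, their distribution on the bonds $a\to b$ tends to that of the classical chords $a\to b$.

Diffusive scattering in cell $a$ is a unitary matrix $U_a$ from incoming to outgoing bonds. The $U_a$ are independent and Haar distributed, as in Ref. [9], and angular brackets now denote the average over them. Together they form a unitary matrix $U$ on all bonds. With $\hat t={\rm diag}(t_j)$, the levels are the zeros of $\det(1-Ue^{i\epsilon\hat t})$, and $t_H=\sum_jt_j$.

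The number of levels in $[0,E]$ is given exactly by [8]

$$\frac{t_HE}{2\pi}-\frac1\pi\,{\rm Im}\,[\Lambda(E)-\Lambda(0)],\qquad\Lambda(\epsilon)={\rm Tr}\ln(1-Ue^{i\epsilon\hat t}),\tag{23}$$

with the principal branch of the logarithm.

### B. Level number variance

The ensemble is invariant under multiplication of $U$ by diagonal phases. Hence $\Lambda(\epsilon)$ is stationary, and $\langle\Lambda\rangle=\langle\Lambda(\epsilon)\Lambda(\epsilon')\rangle=0$. Equation (23) then gives

$$\pi^2\Sigma_2(E)={\rm Re}\,[{\cal C}(0)-{\cal C}(E)],\qquad{\cal C}(E)=\langle\Lambda(E)\Lambda^*(0)\rangle .\tag{24}$$

We renumber the cells as follows. Cell $M$ contains a point at which the wall is strictly convex, so that $k_{MM}(0)>0$. The others are ordered by decreasing graph distance from it. Every cell $a<M$ is then connected to some cell $b>a$.

Next we eliminate the cells one at a time. This is a block version of the recursive factorization of the characteristic polynomial of a Haar unitary matrix [20]. Let $W_a(\epsilon)$ be the $n_a\times n_a$ matrix of amplitudes to leave $a$ and return to it through cells $b<a$ only. By flux conservation it is a contraction, and it depends only on $U_1,\dots,U_{a-1}$. Successive Schur complements give

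$$\Lambda(\epsilon)=\sum_{a=1}^M{\rm Tr}\ln[1-U_aW_a(\epsilon)] .\tag{25}$$

To check the branches, replace $U$ by $zU$. Both sides are analytic for $|z|<1$ and vanish at $z=0$, and almost surely no determinant vanishes at $z=1$.

The $a$th term of Eq. (25) has zero mean over $U_a$ when the preceding matrices are fixed. Different terms are therefore uncorrelated. Within one term we expand the logarithm and use [21]

$${\rm Tr}\,A^k=\sum_{b=0}^{\min(k,n)-1}(-1)^b\chi_{k,b}(A).$$

Here $\chi_{k,b}$ is the character of $GL(n)$ for the hook diagram $(k-b,1^b)$, of dimension $d_{k,b}$. Orthogonality of representations then yields the exact formula

$${\cal C}(E)=\sum_a\langle\Phi(Y_a)\rangle,\qquad \Phi(Y)=\sum_{k\ge1}\frac1{k^2}\sum_b\frac{\chi_{k,b}(Y)}{d_{k,b}},\tag{26}$$

where $Y_a=W_a(E)W_a^\dagger(0)$. Each ratio has modulus at most one, so the series converges absolutely.

Let $Y$ be an $n\times n$ contraction, $y={\rm Tr}\,Y/n$, and fix $\eta>0$. We show in the Appendix that

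$$\Phi(Y)=-\ln(1-y)+o(1)\qquad(n\to\infty),\tag{27}$$

uniformly in each of two cases:

- (i) ${\rm rank}\,Y\le(1-\eta)n$;
- (ii) $Y$ is unitary and $|y|\le1-\eta$.

Case (i) applies to $a<M$, because $W_a$ annihilates the bonds going directly to a later cell. Case (ii) applies to $a=M$ when $E\ne0$. Indeed, $Y_M$ is unitary, and the bonds $M\to M$ form a diagonal block $e^{iEt_j}$ in it. These bonds make up a finite fraction of $n_M$, and the limiting distribution of their times has a density. Both conditions hold for every realization of the disorder once $N$ is large.

The only remaining term has $a=M$ and $E=0$. There $Y_M=1$, and

$$\Phi(1)=\sum_k\frac{\min(k,n_M)}{k^2}=\ln n_M+\gamma+1+o(1).\tag{28}$$

We also show in the Appendix that ${\rm Tr}\,Y_a/n_a\to r_a(E)$ in probability. Here $r_a$ is the classical sum over the paths that define $W_a$, with step weights (16). The same elimination applied to $1-k(E)$, together with Eq. (18), gives

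$$\prod_{a\le M}[1-r_a(E)]=Z_M(E),\qquad\prod_{a<M}[1-r_a(0)]={\cal D}_M\ell_M/L .$$

Since $n_M\simeq N\ell_M/L$, we arrive, for every fixed $E>0$, at

$$\pi^2\Sigma_2(E)=1+\gamma+\ln\frac{N|Z_M(E)|}{{\cal D}_M}+o(1).\tag{29}$$

By Eq. (17), this becomes Eq. (12), constant term included, when the cells are refined.

### C. Spike at the Heisenberg time

Expanding Eq. (23) represents the density of states $\nu(\epsilon)$ as a sum over closed orbits. By rational independence, an orbit has duration $t_H$ only if it traverses every bond exactly once, that is, only if it is an Eulerian circuit. (Eulerian cycles were used in Ref. [22] to explain a peak at half the Heisenberg time in another class of graphs.)

These orbits contribute $2\,{\rm Re}(Xe^{i\epsilon t_H})$ to $\Delta\,\nu(\epsilon)$, where $X$ is the sum of their amplitudes. The coefficient of $\cos\omega t_H$ in $R_2$ is therefore exactly $2\langle|X|^2\rangle$.

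Let $\sigma_a$ be a matching of incoming with outgoing bonds at $a$, regarded as a permutation of $n_a$ objects. Put $\psi(\sigma)=1$ if $\sigma=(\sigma_1,\dots,\sigma_M)$ joins the bonds into one circuit, and $\psi=0$ otherwise. Then

$$X=\sum_\sigma\psi(\sigma)\prod_{a,i}(U_a)_{\sigma_a(i),i}.$$

By the BEST theorem [23], the number of circuits is ${\cal T}\prod_a(n_a-1)!$, where ${\cal T}$ is any principal minor of order $M-1$ of the matrix $n_a\delta_{ab}-n_{ab}$. Equation (18) shows that the mean of $\psi$ over all $\sigma$ is

$$\bar\psi={\cal T}\Big/\prod_an_a=\frac{{\cal D}_M}{N}\,[1+O(1/N)].\tag{30}$$

The Haar average of $|X|^2$ is a quadratic form in $\psi$ whose kernel is the product of the Weingarten functions of the cells. On the isotypic component of the permutation group with Young diagram $\lambda$, the Weingarten function acts as $1/\prod_{(i,j)\in\lambda}(n+j-i)$ [24].

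All circuits have the same sign $\prod_a{\rm sgn}\,\sigma_a$. The norms of the components $\psi_\lambda$ are therefore unchanged when all diagrams are transposed. With norms defined by the uniform probability measure on $\sigma$,

$$\langle|X|^2\rangle=\sum_{\lambda_1,\dots,\lambda_M}\|\psi_\lambda\|^2\prod_ab(\lambda_a),\qquad b(\lambda)=\frac{n!}{\prod_{(i,j)\in\lambda}(n+i-j)} .\tag{31}$$

Here $b=1$ for $\lambda=(n)$, and $b=1/(n+1)$ for $\lambda=(n-1,1)$. Every other diagram is obtained from $(n-2,2)$ by moving boxes down, which lowers $b$, and so has $b\le2/n(n+1)$.

The trivial component contributes $\bar\psi^2$. The components of weight $O(N^{-2})$ together contribute $O(N^{-3})$, because $\|\psi\|^2=\bar\psi$. There remain the components with $\lambda_a=(n_a-1,1)$ in one cell and trivial diagrams elsewhere. By Plancherel's formula,

$$\|\psi_\lambda\|^2=(n_a-1)\,\bar\psi^2\sum_{i,j}(q_{ij}-1/n_a)^2,$$

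where $q_{ij}$ is the fraction of circuits in which bond $j$ follows bond $i$ at $a$.

If the two bonds are distinct, we merge them into one and apply the BEST theorem again. This gives $q_{ij}={\cal T}'/[{\cal T}(n_a-1)]$. The merger changes the numbers of bonds by $O(1)$, so ${\cal T}'/{\cal T}=1+O(1/N)$ and $q_{ij}-1/n_a=O(N^{-2})$. There are also $O(N)$ pairs in which $i$ and $j$ are the same loop, and for them $q_{ij}=0$.

Hence $\|\psi_\lambda\|^2=O(\bar\psi^2)$, and these components also contribute $O(N^{-3})$. We conclude that

$$2\langle|X|^2\rangle=\frac{2{\cal D}_M^2}{N^2}\,[1+O(1/N)].\tag{32}$$

On refining the cells we recover the amplitude in Eq. (11). In this model the undamped oscillation thus comes from orbits that pass once through every channel. The ratio ${\cal D}/N$ is the probability that random local reconnections join all channels into a single orbit.

## VI. GENERALIZATION TO BILLIARDS WITH CORNERS

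We return to Eq. (4) and consider a convex polygon. Equation (5) still holds, but $K$ is no longer Hilbert–Schmidt. Let $x$ and $y$ be the distances from a corner of angle $\beta$ along its two sides. Equation (2) gives

$$\sqrt{xy}\,K(x,y)=\kappa_\beta\Big(\ln\frac xy\Big),\qquad\kappa_\beta(u)=\frac{\sin^2\beta}{2(2\cosh u-2\cos\beta)^{3/2}} .\tag{33}$$

In logarithmic coordinates this is a convolution. In the infinite wedge a particle hits the opposite side with probability $\int\kappa_\beta(u)\cosh(u/2)\,du=\cos^2(\beta/2)$. The Fourier transform $\hat\kappa_\beta(q)=\int\kappa_\beta e^{iqu}du$ therefore obeys $|\hat\kappa_\beta|\le\cos^2(\beta/2)$.

We write $K_\omega=C+H$, where $C$ contains the chords with both ends within a small distance $\delta$ of one corner. For real $\omega$ we have $\|C\|\le\max\cos^2(\beta/2)<1$, while $H$ has a bounded kernel.

The product of $C$ and any bounded kernel $H'$ is of trace class. To see this, let $w$ be the fourth root of the distance to the nearest corner. Then $Cw$ and $w^{-1}H'$ are both Hilbert–Schmidt.

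We now sort the loops in Eq. (5) by the number of steps of type $H$. With $Q=(1-C)^{-1}H$, this gives $S=\partial_\omega^2\ln Z$, where

$$Z=Z_c\,e^{-{\rm Tr}\,CQ}\,{\det}_2(1-Q),\qquad\ln Z_c=\int m(dT)\,(1-e^{i\omega T}).\tag{34}$$

Here $m$ is the measure of durations of the loops made of $C$ steps only, with the weights of Eq. (5). Its first moment is finite. Indeed, it equals $\sum_{n\ge2}{\rm Tr}\,C^{n-1}H'$ at $\omega=0$, with the bounded kernel $H'(x,y)=C(x,y)t(x,y)$.

These estimates persist for small complex shifts of $\omega$, so $Z$ is analytic near the real axis. Since $1-K_\omega=(1-C)(1-Q)$, the arguments of Section II B show that its only real zero is a simple one at $\omega=0$. Equations (10) and (12) therefore hold with ${\cal D}=|Z'(0)|/\tau$.

As $\omega\to\infty$, we have $\|H\|\to0$ as in Section II B. Each trace with one or two factors $H$ also tends to zero, since the duration of a loop is stationary only when all its reflections are specular. The sums over powers of $C$ converge uniformly. Using Eq. (8) for $Q$, we obtain $Z/Z_c\to1$.

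It remains to evaluate $Z_c$. Sufficiently short loops do not feel the cutoff $\delta$. A loop in a wedge has an even number $2j$ of steps and can start on either side. At fixed differences of the logarithmic coordinates, the remaining integration is over $\ln T$. Thus $m(dT)=\zeta\,dT/T$ at small $T$, with

$$\zeta=\sum_{\rm corners}\sum_{j\ge1}\frac{\kappa_\beta^{*2j}(0)}{j}=-\sum_{\rm corners}\int_{-\infty}^\infty\frac{dq}{2\pi}\,\ln\left[1-\hat\kappa_\beta^2(q)\right]>0,\tag{35}$$

where the asterisk denotes a convolution power. The rest of $m$ has finite mass and a density. Hence $\ln|Z|=\zeta\ln\omega\tau+{\rm const}+o(1)$, and

$$\pi^2\Sigma_2(E)\simeq\ln N+\zeta\ln E\tau+{\rm const},\qquad R_2^{\rm osc}\propto\frac{\cos(2\pi\omega/\Delta)}{N^2(\omega\tau)^{2\zeta}} .\tag{36}$$

In a convex polygon the variance never saturates and the oscillations decay, because the corners support loops on all length scales.

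For a right angle, the term $j=1$ in Eq. (35) is $\int\kappa_{\pi/2}^2\,du=\pi/64$, and $\hat\kappa^2\le1/4$. All rectangles thus have the same exponent, which lies between $\pi/16\approx0.196$ and $(\pi/4)\ln(4/3)\approx0.226$.

## VII. SUMMARY AND DISCUSSION

We have expressed the level statistics of a billiard with diffusive walls through the determinant of its boundary kernel. Saturation of the number variance and undamped oscillations occur for every smooth shape in two and three dimensions, Eqs. (11) and (13). The values previously found for the disk are the sharp extremes of this family at fixed area, Eq. (15), and the ball plays the same role in three dimensions. Within the class of diffusive billiards, the suggestion of Ref. [6] that these features are generic is thus correct for smooth walls and incorrect for convex polygons.

The statements about $Z$ and ${\cal D}$, including the isoperimetric inequalities, are exact. Their connection with quantum levels is proved for the network model of a smooth planar billiard, in Eqs. (29) and (32). For the full correlation function, parametric correlations, three dimensions and polygons, the connection relies on the same σ-model formulas as Ref. [6].

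Two questions remain open.

(i) In the network model the wavelength tends to zero before the cell size does. We have not derived Eq. (12) from the Schrödinger equation with roughness on the scale of the wavelength.

(ii) For partly specular reflection the boundary operator also depends on the direction of motion. The argument of Section IV then does not apply, and we do not know the most rigid shape.

## APPENDIX: ESTIMATES FOR THE NETWORK MODEL

### 1. Sum over hook characters

We prove Eq. (27). At fixed $k$, the Frobenius formula [21] expresses $\chi_{k,b}(Y)$ through products of traces of powers of $Y$. All products except $({\rm Tr}\,Y)^k$ are $O(n^{k-1})$, so $\chi_{k,b}/d_{k,b}=y^k+O(1/n)$. There are $k$ hooks, and the $k$th term of $\Phi$ is $y^k/k+O(1/n)$. It remains to bound the sum over $k>k_0$.

*Case (i).* Let $n'$ be the rank of $Y$. In a polynomial representation $Y$ acts as a contraction, whose rank is the dimension of the corresponding representation of $GL(n')$. This dimension is zero if the diagram has more than $n'$ rows. Otherwise the hook-content formula [21] gives

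$$\frac{|\chi_{k,b}(Y)|}{d_{k,b}}\le\prod_{(i,j)}\frac{n'+j-i}{n+j-i}\le\exp\Big(-\frac{\eta nk}{n+k}\Big).$$

The tail is at most $\sum_{k>k_0}e^{-\eta k/2}+e^{-\eta n/2}$.

*Case (ii).* Below, $c$ and $C$ are positive constants depending only on $\eta$. Let $h_i$ and $e_j$ be the complete and elementary symmetric polynomials of the eigenvalues of $Y$. A hat denotes division by the value at $Y=1$.

The quantity $\hat h_i$ is the mean of $(v^\dagger Yv)^i$ over unit vectors $v$. By concentration of measure on the sphere, $|v^\dagger Yv|\le1-\eta/2$ except with probability $Ce^{-cn}$. Hence

$$|\hat h_i|\le Ce^{-c\min(i,n)}.$$

For $e_j$ with $0<j<n$, we apply Cauchy's estimate to $\det(1+zY)$ on the circle $|z|=x=j/(n-j)$. Put $J=j(n-j)/n$. The identity $|1+xe^{i\theta}|^2=(1+x)^2-2x(1-\cos\theta)$ and the condition $|y|\le1-\eta$ give

$$|\det(1+zY)|\le(1+x)^ne^{-\eta J}.$$

Stirling's formula gives $\binom njx^j\ge c(1+x)^n/\sqrt J$. Therefore

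$$|\hat e_j|\le Ce^{-c\min(j,n-j)},$$

which also holds for $j=0$ and $j=n$. Combining the two bounds,

$$\varepsilon_k\equiv\max_j|\hat h_{k-j}\hat e_j|\le C\exp[-c\min(k,|k-n|,n)] .\tag{A1}$$

Pieri's rule reads $\chi_{k,j-1}+\chi_{k,j}=h_{k-j}e_j$, with characters outside the allowed range set to zero. Thus $\chi_{k,b}$ is an alternating sum of the products $h_{k-j}e_j$, taken either over $j\le b$ or over $j>b$. The ratio

$$\frac{d_{k,b+1}}{d_{k,b}}=\frac{(k-1-b)(n-1-b)}{(n+k-1-b)(b+1)}$$

decreases with $b$, so the dimensions are unimodal. We choose the side of $b$ on which they do not exceed $d_{k,b}$. The sum then has at most $k$ terms, each bounded by $2\varepsilon_kd_{k,b}$.

The $k$th term of $\Phi$ is consequently bounded by $2\varepsilon_k$. It is also trivially bounded by $n/k^2$. We use the trivial bound for $|k-n|\le\sqrt n$ and for $k>n^2$, and Eq. (A1) elsewhere. The tail is at most $Ce^{-ck_0}+O(n^{-1/2})$.

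In both cases, letting $n\to\infty$ and then $k_0\to\infty$ proves Eq. (27).

### 2. Classical limit of the return amplitudes

Let $A(\epsilon)$ be the matrix of amplitudes to leave cell $a$ and reach any cell $b\ge a$, passing only through earlier cells. It is a contraction, and $W_a$ is one of its blocks. Write $A=\sum_mA_m$, where $A_m$ contains the paths with $m$ intermediate scatterings. The $A_m$ are the Fourier components of $A$ under $U\to e^{i\theta}U$. They are therefore orthogonal on average, and

$$\sum_mn_a^{-1}\langle{\rm Tr}\,A_mA_m^\dagger\rangle\le1 .\tag{A2}$$

At fixed $m$ and $m'$ we use the large-$N$ Weingarten expansion [24,25]. A normalized trace of a fixed word in Haar matrices and bounded deterministic matrices has vanishing variance. Its limit is a sum over non-crossing partitions, each block of which alternates between some $U_b$ and $U_b^\dagger$.

In $A_m(\epsilon)A_{m'}^\dagger(\epsilon')$ all factors $U_b$ precede all factors $U_b^\dagger$. The only admissible partition is then the nested pairing, which requires $m=m'$ and gives a factor $k_{bb'}(\epsilon-\epsilon')$ for each step $b\to b'$. The normalized trace, with or without a projection onto the final cell, thus converges to the corresponding classical path sum.

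In particular, the $m$th term of Eq. (A2) tends to the probability that the classical walk first reaches a cell $b\ge a$ after $m$ intermediate collisions. These probabilities add up to one. By Eq. (A2), the terms $m>m_0$ are then arbitrarily small in normalized mean square, if first $m_0$ and then $N$ are large. The Cauchy–Schwarz inequality allows us to discard them in ${\rm Tr}\,W_a(E)W_a^\dagger(0)/n_a$, which therefore converges in probability to $r_a(E)$.

## References

[1] M. V. Berry, Proc. R. Soc. London A **400**, 229 (1985).

[2] B. A. Muzykantskii and D. E. Khmelnitskii, JETP Lett. **62**, 76 (1995).

[3] A. V. Andreev, O. Agam, B. D. Simons, and B. L. Altshuler, Phys. Rev. Lett. **76**, 3947 (1996).

[4] A. Altland, S. Gnutzmann, F. Haake, and T. Micklitz, Rep. Prog. Phys. **78**, 086001 (2015).

[5] Ya. M. Blanter, A. D. Mirlin, and B. A. Muzykantskii, Phys. Rev. Lett. **80**, 4161 (1998).

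[6] Ya. M. Blanter, A. D. Mirlin, and B. A. Muzykantskii, Phys. Rev. B **63**, 235315 (2001); arXiv:cond-mat/0011498.

[7] V. Tripathi and D. E. Khmelnitskii, Phys. Rev. B **58**, 1122 (1998).

[8] T. Kottos and U. Smilansky, Ann. Phys. (N.Y.) **274**, 76 (1999).

[9] T. Kottos and H. Schanz, Physica E **9**, 523 (2001).

[10] A. Maltsev and M. Osman, arXiv:2607.02356.

[11] F. Comets, S. Popov, G. M. Schütz, and M. Vachkovskaia, Arch. Ration. Mech. Anal. **191**, 497 (2009).

[12] B. L. Altshuler and B. I. Shklovskii, Sov. Phys. JETP **64**, 127 (1986).

[13] A. V. Andreev and B. L. Altshuler, Phys. Rev. Lett. **75**, 902 (1995).

[14] V. E. Kravtsov and A. D. Mirlin, JETP Lett. **60**, 656 (1994).

[15] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chap. 9.

[16] K. Baur and Marsh, J. Combin. Theory Ser. A **119**, 1110 (2012).

[17] R. Alexander and K. B. Stolarsky, Trans. Amer. Math. Soc. **193**, 1 (1974).

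[18] L. A. Santaló, *Integral Geometry and Geometric Probability* (Addison-Wesley, 1976).

[19] S. Baranzini, M. Bialy, and A. Sorrentino, arXiv:2509.06915.

[20] P. Bourgade, C. P. Hughes, A. Nikeghbali, and M. Yor, Duke Math. J. **145**, 45 (2008).

[21] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford, 1995), Chap. I.

[22] R. Band, P. Exner, D. Goel, and A. Strauss, arXiv:2508.04869.

[23] T. van Aardenne-Ehrenfest and N. G. de Bruijn, Simon Stevin **28**, 203 (1951).

[24] B. Collins and P. Śniady, Commun. Math. Phys. **264**, 773 (2006).

[25] P. W. Brouwer and C. W. J. Beenakker, J. Math. Phys. **37**, 4904 (1996).
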